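\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathscr{A}}
\def\elle{\mathscr{L}}
\def\e{\varepsilon}
\def\O{\Omega}
\def\de{\partial}
\def\lan{\langle}
\def\ran{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title{Sharp conditions for the $L^p$-dissipativity of second order
operators with nonsymmetric imaginary part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small {\bf Abstract.}
We extend the Cialdea--Maz'ya theorem on the $L^p$-dissipativity of
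$\nabla^t(\A\nabla)$ to arbitrary matrices of complex measures, with no
symmetry assumption on $\Im\A$. The antisymmetric part of $\Im\A$ enters
through a single constant of the $L^2$ theory. We find the weakest
sufficient condition in terms of this constant and of the
Cialdea--Maz'ya ratio, and we prove that it is necessary up to an absolute
factor. For Hermitian matrices the constants are sharp in both directions.
For bounded Hermitian matrices on $\R^2$, and for periodic ones on $\R^n$,
we obtain an exact criterion when $p/(2\sqrt{p-1})$ is an integer; on
$\R^2$ it fails for every other $p$. Finally we show that, unless
${\rm P}={\rm NP}$, a constant factor is lost by every polynomial time
test of $L^p$-dissipativity, for each $p\neq2$.}

\section{Introduction}

Second order elliptic operators with real coefficients were shown to
generate contraction semigroups on $L^p$ in \cite{MS}. For complex
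coefficients the case $p=\infty$ was treated in \cite{KM,ABBO}. For
$1<p<\infty$, Cialdea and Maz'ya \cite[Theorem 1]{CM} considered the form
$$
\elle(u,v)=\int_\O\lan\A\nabla u,\nabla v\ran ,
$$
the entries of $\A$ being complex measures. Assuming $\Im\A$ symmetric,
they proved that its $L^p$-dissipativity is equivalent to
\begin{equation}\label{cm}
|p-2|\,|\lan\Im\A\xi,\xi\ran|\leq2\sqrt{p-1}\,\lan\Re\A\xi,\xi\ran
\qquad(\xi\in\R^n),
\end{equation}
and they showed that this is false without the symmetry.

Let $R$ be the symmetric part of $\Re\A$, let $S$ and $T$ be the symmetric
and antisymmetric parts of $\Im\A$, and put
$$
k=1-2/p,\qquad \e=2\sqrt{p-1}/p=\sqrt{1-k^2}.
$$
For any $T$, the nonnegativity of
\begin{equation}\label{Q}
Q(\xi,\eta)=\e^2\lan R\xi,\xi\ran+\lan R\eta,\eta\ran
+2\lan(T-kS)\xi,\eta\ran
\end{equation}
is sufficient for $L^p$-dissipativity \cite[Corollary 4]{CM}. Its strict
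version is the $p$-ellipticity of \cite{CD,DP}. It is not necessary, even
up to a constant. For bounded accretive matrices, Carbonaro and
Dragi\v cevi\'c \cite[Theorem 1.3]{CD} proved that \eqref{cm} is always
necessary, and that it is sufficient if the columns of $T$ are divergence
free. They left the remaining case open; see also the survey \cite{CMs}.
Ter Elst, Liskevich, Sobol and Vogt \cite{ELSV} gave a sufficient condition
in which $T$ is controlled by an integral inequality that is not quadratic
in the test function.

The case $p=2$ is better understood. Let $N\in[0,\infty]$ be the least
constant such that
\begin{equation}\label{N}
2\,\Big|\int_\O\lan T\nabla f,\nabla g\ran\Big|\leq
N\int_\O\big(\lan R\nabla f,\nabla f\ran+\lan R\nabla g,\nabla g\ran\big)
\end{equation}
for all real $f,g\in C^1_0(\O)$. Then $\elle$ is $L^2$-dissipative if and
only if $R\geq0$ and $N\leq1$. This reduction is found in Maz'ya and
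Verbitsky \cite{MV}, who also characterize the finiteness of $N$ by a BMO
condition when $\O=\R^n$ and $R$ is uniformly elliptic. Special cases of
\eqref{N} are studied in \cite{BKV}. The number $N$ is the spectral bound
of a linear self-adjoint problem and does not depend on $p$. It vanishes
exactly when the columns of $T$ are divergence free.

We show that this same number governs the $L^p$ problem. Let
$m\in[0,\infty]$ be the least constant such that
\begin{equation}\label{m}
|k|\,|\lan S\xi,\xi\ran|\leq m\,\lan R\xi,\xi\ran\qquad(\xi\in\R^n),
\end{equation}
so that \eqref{cm} reads $m\leq\e$. In Section \ref{s:main} we prove, for
any $\O$ and any $\A$ with $R\geq0$, that
\begin{equation}\label{two}
m+\frac{3}{2\sqrt2}\,N\leq\e\ \Longrightarrow\
\elle\text{ is $L^p$-dissipative}\ \Longrightarrow\
m\leq\e,\quad N\leq m+\frac{2}{\sqrt3}\,\e .
\end{equation}
For $N=0$ this gives the criteria of \cite{CM} and \cite{CD}. More
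precisely, Theorem \ref{t:suff} determines all the pairs $(m,N)$ which
guarantee $L^p$-dissipativity.

Section \ref{s:herm} deals with Hermitian matrices. There we find, for
every $p$, the best constants in both implications. If $\A$ is bounded on
$\R^2$ or periodic on $\R^n$, and if
$$
p=2j\big(j\pm\sqrt{j^2-1}\big)\qquad(j=2,3,\ldots),
$$
then $\elle$ is $L^p$-dissipative if and only if $N\leq\e$. On $\R^2$ this
equivalence fails for all other $p\neq2$. Section \ref{s:bdd} translates
the results into statements on semigroups.

One would like to have an exact criterion, as simple as \eqref{cm} or
\eqref{N}, for all matrices. Our examples show that no such criterion can
involve $m$ and $N$ alone. In Section \ref{s:graph} we exhibit a more
general obstruction: for each $p\neq2$, deciding $L^p$-dissipativity in
three dimensions is co-NP-hard, and it remains so if a fixed small relative
error in $\Im\A$ is allowed. One constant is left undetermined. When $m>0$
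we only know that the best bound for $N$ in \eqref{two} lies between
$m+\e$ and $m+2\e/\sqrt3$.

\section{Preliminaries}

Throughout, $\O\subset\R^n$ is open and nonempty, $n\geq2$, $1<p<\infty$
and $p\neq2$. Thus $k\neq0$ and $0<\e<1$. The subscript in $C_0^1(\O)$
indicates compact support. The entries of $\A$ are complex Radon measures,
and \eqref{m} is an inequality between measures.

\begin{definition}[\cite{CM}]
The form $\elle$ is \emph{$L^p$-dissipative} if, for all $u\in C_0^1(\O)$,
one has $\Re\elle(u,|u|^{p-2}u)\geq0$ when $p>2$, and
$\Re\elle(|u|^{p'-2}u,u)\geq0$ when $p<2$. Here $p'=p/(p-1)$.
\end{definition}

We apply the same term to the matrix $\A$. The condition $R\geq0$ is
necessary \cite[Corollary 1]{CM}, and we always assume it.

Given a function $v$, define real vectors $X,Y$ by
$X+iY=|v|^{-1}\overline v\,\nabla v$ where $v\neq0$, and by $X=Y=0$
elsewhere. Put
$$
I=\int_\O\lan RX,X\ran,\qquad J=\int_\O\lan RY,Y\ran,\qquad
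F(v)=\int_\O Q(X,Y).
$$
If $v=|u|^{p/2-1}u$, then on the set where $u\neq0$
\begin{equation}\label{id}
\begin{split}
\Re\lan\A\nabla u,\nabla(|u|^{p-2}u)\ran
&=\Re\lan\A((1-k)X+iY),(1+k)X+iY\ran\\
&=Q(X,Y).
\end{split}
\end{equation}
Our starting point is Lemma 1 of \cite{CM}, in the form used there in the
proof of Corollary 1.

\begin{lemma}[\cite{CM}]\label{l:cm}
The form $\elle$ is $L^p$-dissipative exactly when $F(v)\geq0$ for all
$v\in C_0^1(\O)$.
\end{lemma}

\begin{lemma}\label{l:reg}
Let $\A$ be $L^p$-dissipative.

{\rm(i)} If $\A$ is locally bounded, then $F(v)\geq0$ for all Lipschitz $v$
with compact support. If $\A$ is bounded, this holds for all
$v\in H_0^1(\O)$.

{\rm(ii)} The convolution $\A_\delta$ of $\A$ with a nonnegative mollifier
of radius $\delta$ is $L^p$-dissipative in
$\{x\in\O:\dist(x,\de\O)>\delta\}$.
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Lemma 2]{CM}. Let $v_l\in C^1_0(\O)$ tend to $v$
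in $H^1$ and almost everywhere, with supports in a fixed compact set in the
first case. Since $\nabla v=0$ almost everywhere on $\{v=0\}$, dominated
convergence shows that the vectors $X,Y$ of $v_l$ tend to those of $v$ in
$L^2$. Hence $F(v_l)\to F(v)$.

(ii) The form of $\A_\delta$ at a pair of functions is an average of the
values of $\elle$ at translates of that pair.
\end{proof}

The next lemma links \eqref{N} with $F$. It is obtained by composing $v$
with the winding map $re^{i\theta}\mapsto re^{ij\theta}$.

\begin{lemma}\label{l:wind}
If $N<\infty$, then for any $v\in C_0^1(\O)$ and any integer $j\geq1$
$$
2\,\Big|\int_\O\lan TX,Y\ran\Big|\leq N\,(I/j+jJ).
$$
\end{lemma}

\begin{proof}
Take a smooth real $\chi$ equal to $0$ on $[0,1]$ and to $1$ on
$[2,\infty)$. Then $w_\delta=\chi(|v|/\delta)\,|v|^{1-j}v^j$ belongs to
$C_0^1(\O)$. Its gradient is bounded uniformly in $\delta$, vanishes where
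$v=0$, and equals $(v/|v|)^j(X+ijY)$ where $|v|>2\delta$. Neither integrand
in \eqref{N} changes when $\nabla f+i\nabla g$ is multiplied by a number of
modulus one. Apply \eqref{N} to $f+ig=w_\delta$ and let $\delta\to0$. By
dominated convergence, $2j\,|\int\lan TX,Y\ran|\leq N(I+j^2J)$.
\end{proof}

We shall need two inequalities in one variable. The first is modelled on
the estimate behind the magnetic Hardy inequality of \cite{LW}. Set
$$
\omega(\varphi)=\min\{\pi,\ \e^{-1}\dist(\varphi,2\pi\Z)\}.
$$

\begin{lemma}\label{l:one}
Let $z$ be a $C^1$ function of one variable, let $X,Y$ correspond to $z$,
and let $\beta\in\R$. If $z$ is $2\pi$-periodic and
$\dist(\beta,\Z)\geq\e/2$, then
\begin{equation}\label{circle}
\int_0^{2\pi}\big(\e^2X^2+(Y-\beta|z|)^2\big)
\geq\frac{\e^2}4\int_0^{2\pi}|z|^2 .
\end{equation}
For any $z$ and $\beta$, if $z(0)=r_0e^{i\varphi_0}$ and
$z(1)=r_1e^{i\varphi_1}$ with $r_0,r_1\geq0$, then
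\begin{equation}\label{arc}
\begin{split}
E_\beta(z)&:=\int_0^1\Big(\e^2X^2+(Y-\beta|z|)^2
-\frac{\pi^2\e^2}4|z|^2\Big)\\
&\geq-\pi\e^2r_0r_1\cos\omega(\varphi_1-\varphi_0-\beta).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Consider $z$ on $[0,\ell]$, with end values $r_0e^{i\varphi_0}$ and
$r_1e^{i\varphi_1}$, and write
$\omega=\omega(\varphi_1-\varphi_0-\beta\ell)$. There is a Lipschitz
function $h$ such that
$$
|h|=|z|,\quad h(0)=r_0,\quad h(\ell)=r_1e^{i\omega},\quad
\e^2|h'|^2\leq\e^2X^2+(Y-\beta|z|)^2\ \text{ a.e.}
$$
Indeed, if $z(s_0)=0$, take $h=|z|$ before $s_0$ and $h=e^{i\omega}|z|$
after it. Otherwise write $z=|z|e^{i\varphi}$ and
$\psi(s)=\varphi(s)-\varphi(0)-\beta s$. Since $|\psi(\ell)|\geq\e\omega$,
there is a real $c$ with $|c|\leq1/\e$ and $c\,\psi(\ell)=\omega$, and we
take $h=|z|e^{ic\psi}$.

In the periodic case $\ell=2\pi$ and $\omega=\pi$. Thus $h$ is antiperiodic
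and $\int|h'|^2\geq\frac14\int|h|^2$, which gives \eqref{circle}. For
$\ell=1$ and given end values, the minimum of
$\int_0^1(|h'|^2-\pi^2|h|^2/4)$ is attained at
$h(0)\cos(\pi s/2)+h(1)\sin(\pi s/2)$. It equals
$-\pi\Re(h(0)\overline{h(1)})$, which gives \eqref{arc}.
\end{proof}

The extremal matrices will come from one family. In $\R^2\setminus\{0\}$
write $x=e^y(\cos\theta,\sin\theta)$. For $a>0$ and real $s,\sigma$
consider the matrix given in the orthonormal polar frame by
\begin{equation}\label{model}
\A=e^{-2y}\begin{pmatrix}a&i(s-\sigma)\\ i(s+\sigma)&1\end{pmatrix}.
\end{equation}
By conformal invariance, our integrals may be computed with the gradient
in $(y,\theta)$ and the measure $dy\,d\theta$.

\begin{lemma}\label{l:model}
For the matrix \eqref{model} we have $m=|ks|/\sqrt a$ and
$N\geq2|\sigma|/(a+1)$. If $z\in C_0^1$ and $X,Y$ correspond to $z$ in the
variables $(y,\theta)$, then
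\begin{equation}\label{Fmodel}
\begin{split}
F(e^yz)=\iint\big[&\e^2(a|z|^2+aX_1^2+X_2^2)+aY_1^2+Y_2^2\\
&-2ks(X_1Y_2+X_2Y_1)+2(\sigma-ks)|z|Y_2\big]\,dy\,d\theta .
\end{split}
\end{equation}
If $z_L=\chi(y/L)e^{-i\theta}$ with a real nonzero $\chi\in C_0^1(0,1)$, then
\begin{equation}\label{lim}
\lim_{L\to\infty}F(e^yz_L)\Big/\iint|z_L|^2=\e^2a+1-2(\sigma-ks).
\end{equation}
\end{lemma}

\begin{proof}
The value of $m$ is clear. The vectors corresponding to $e^yz$ are
$e^y(X_1+|z|,X_2)$ and $e^yY$. Insert them in \eqref{Q}. The integrals of
$|z|X_1=\de_y|z|^2/2$ and of the Jacobian $X_1Y_2-X_2Y_1$ vanish, and
\eqref{Fmodel} follows. For $z_L$ we have $X_2=Y_1=0$, $Y_2=-|z_L|$ and
$X_1=O(1/L)$, whence \eqref{lim}. In the same way, for $f+ig=e^yz_L$ the two
sides of \eqref{N}, divided by $\iint|z_L|^2$, tend to $2|\sigma|$ and
$N(a+1)$.
\end{proof}

\section{The operator $\nabla^t(\A\nabla u)$}\label{s:main}

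For $t\geq0$ put
$$
\mu(t)=\min_{j=1,2,\ldots}\,(t^2/j+j).
$$

\begin{theorem}\label{t:suff}
Let $m_0,N_0\in[0,\infty)$. All the matrices in $\O$ with $m\leq m_0$ and
$N\leq N_0$ are $L^p$-dissipative if and only if
\begin{equation}\label{C}
\e^2t^2-2m_0t+1\geq N_0\,\mu(t)\qquad\text{for all }t\geq0 .
\end{equation}
When \eqref{C} fails, the counterexample can be taken bounded, with $R$
uniformly positive definite, and Hermitian if $m_0=0$.
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Write the entries of $\A$ as densities with respect to
one positive measure. As $S$ is symmetric, \eqref{m} implies
$|k\lan S\xi,\eta\ran|\leq
m_0\lan R\xi,\xi\ran^{1/2}\lan R\eta,\eta\ran^{1/2}$ almost everywhere. The
Cauchy inequality and Lemma \ref{l:wind} give
$$
F(v)\geq\e^2I+J-2m_0\sqrt{IJ}-N_0\inf_{j}\,(I/j+jJ).
$$
If $J=0$, the right-hand side is $\e^2I$. If $J>0$, it is nonnegative by
\eqref{C} with $t=\sqrt{I/J}$. It remains to apply Lemma \ref{l:cm}.

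\emph{Necessity.} Suppose that \eqref{C} fails. By continuity it fails at
some $t>0$. We first take $\O=\R^2$ and set
$$
a=t^2,\qquad ks=-m_0t,\qquad 2\sigma=N_0\mu(t),\qquad M=t^2+\mu(t)/2 .
$$
Let $\A$ be the matrix \eqref{model} for $0<y<L$, and $M$ times the
identity elsewhere. Then $m=m_0$. The limit \eqref{lim} is negative, so
$\A$ is not $L^p$-dissipative for large $L$.

We check that $N\leq N_0$. Expand $w=f+ig=\sum_jh_j(y)e^{ij\theta}$. Since
\begin{equation}\label{four}
2\int_0^{2\pi}(f_yg_\theta-f_\theta g_y)\,d\theta
=2\pi\sum_jj\,(|h_j|^2)',
\end{equation}
it is enough to prove, for $j\neq0$ and $h=h_j$, that
\begin{equation}\label{mode}
\begin{split}
\sigma\Big|j\int_0^Le^{-2y}(|h|^2)'\Big|\leq{}&
N_0\int_0^Le^{-2y}(t^2|h'|^2+j^2|h|^2)\\
&+N_0M\int_{\R\setminus(0,L)}(|h'|^2+j^2|h|^2).
\end{split}
\end{equation}
Put $h=e^y\zeta$, $U=\int_0^L|\zeta|^2$ and
$B=|\zeta(0)|^2+|\zeta(L)|^2$. The left-hand side of \eqref{mode} is at
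most $\sigma|j|(2U+B)$, and
$$
\int_0^Le^{-2y}|h'|^2=\int_0^L|\zeta'+\zeta|^2\geq U-B .
$$
As $h$ tends to zero at $\pm\infty$, the last integral in \eqref{mode} is
at least $|j|(|h(0)|^2+|h(L)|^2)\geq|j|B$. Hence the right-hand side is at
least
$$
N_0(t^2+j^2)U+N_0(M|j|-t^2)B\geq2\sigma|j|U+\sigma|j|B ,
$$
and \eqref{mode} is proved.

For $n>2$, complete $\A(x_1,x_2)$ by a diagonal block equal to $\delta$
times the identity. The bounds for $m$ and $N$ persist, the latter by
Fubini's theorem. Multiply the previous test function by a fixed nonzero
$\psi(x_3,\ldots,x_n)\geq0$ of class $C_0^1$. The resulting value of $F$ is
negative for small $\delta>0$. Finally, a dilation and a translation bring
the support of the test function into $\O$, and restriction to $\O$
increases neither $m$ nor $N$.
\end{proof}

We turn to the conditions satisfied by an individual dissipative form. Let
$$
\Psi(\e)=\begin{cases}2\e/\sqrt3&\text{if }\e\leq\sqrt3-1,\\[1mm]
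\dfrac{\e^2(2-\e)}{1-\e+\e^2}&\text{if }\e\geq\sqrt3-1 .\end{cases}
$$
Equivalently,
\begin{equation}\label{Psi}
\Psi(\e)=\frac{2c_\e\e^2}{c_\e^2+3\e^2/4},\qquad
c_\e=\min\{\sqrt3\,\e/2,\ 1-\e/2\},
\end{equation}
which shows that $\Psi(\e)\leq2\e/\sqrt3$.

We say that \emph{condition} (P) holds in either of two cases. In the
first, there are real $\psi_l\in C_0^1(\O)$, equal to $1$ on any given
compact set for large $l$, with
$\int\lan R\nabla\psi_l,\nabla\psi_l\ran\to0$. Logarithmic cutoffs show
that this is so if $\O=\R^2$ and $R$ is bounded. In the second, $\O=\R^n$
and $\A$ is periodic with respect to a lattice of rank $n$.

\begin{theorem}\label{t:nec}
If $\elle$ is $L^p$-dissipative, then $m\leq\e$ and $N\leq m+\Psi(\e)$. If
in addition {\rm(P)} holds, then $N\leq\e$.
\end{theorem}

\begin{proof}
For the first assertion we may suppose $\A$ smooth. Indeed, $\A_\delta$ is
$L^p$-dissipative and inherits \eqref{m}, while inequalities of the form
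\eqref{N} and \eqref{m} pass to the limit as $\delta\to0$. By Lemma
\ref{l:reg} we may then use Lipschitz test functions.

The bound for $m$ is obtained as in \cite{CM}. For real $h\in C_0^1(\O)$,
the function $v=h|h|^{\pm i\e}$ has $X=\nabla|h|$ and $Y=\pm\e X$. Hence
$\int\lan(\e R\mp kS)\nabla h,\nabla h\ran\geq0$. Take
$h=\psi\cos(l\lan\xi,x\ran)$ and $h=\psi\sin(l\lan\xi,x\ran)$ with a real
$\psi\in C_0^1(\O)$, add the two inequalities, divide by $l^2$ and let
$l\to\infty$. We find $\e R\mp kS\geq0$, that is, $m\leq\e$.

Now let $X,Y,I,J$ correspond to $w=f+ig\in C_0^1(\O)$, and put
$$
D=\int_\O\lan(T-kS)X,Y\ran .
$$
From $F(w)\geq0$ and $F(\overline w)\geq0$ we get
\begin{equation}\label{n1}
2|D|\leq\e^2I+J .
\end{equation}
Fix real $c$ and $\theta_0$, write $w=|w|e^{i(\theta_0+\vartheta)}$ with
$0\leq\vartheta<2\pi$, and set
$$
v=|w|\sin(\vartheta/2)\,e^{ic\vartheta}.
$$
This is a Lipschitz function of $w$, because the sine vanishes on both
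sides of the cut. Where $v\neq0$, the vectors corresponding to $v$ are
$$
\sin(\vartheta/2)\,X+\tfrac12\cos(\vartheta/2)\,Y,\qquad
c\,\sin(\vartheta/2)\,Y .
$$
Average the inequality $F(v)\geq0$ over $\theta_0\in[0,2\pi)$. At each point
where $w\neq0$, the squares of $\sin(\vartheta/2)$ and $\cos(\vartheta/2)$
have mean $1/2$ and their product has mean zero. Using both signs of $c$,
we obtain
\begin{equation}\label{n2}
2c\,|D|\leq\e^2I+(c^2+\e^2/4)J\qquad(c>0).
\end{equation}

We claim that $2|D|\leq\Psi(\e)(I+J)$. If $\e\leq\sqrt3-1$, take
$c=\sqrt3\,\e/2$ in \eqref{n2}. Otherwise take $c=1-\e/2$. Then
$c^2+\e^2/4=1-\e c$ and $\nu=(1-\e^2)/(\e c)$ lies in $[0,1]$. Adding $\nu$
times \eqref{n2} to $1-\nu$ times \eqref{n1} gives
$$
2\,\frac{1-\e+\e^2}{2-\e}\,|D|\leq\e^2(I+J),
$$
as claimed. Since $2|k\int\lan SX,Y\ran|\leq m(I+J)$, we conclude that
$$
2\,\Big|\int_\O\lan TX,Y\ran\Big|\leq(m+\Psi(\e))(I+J),
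$$
which is \eqref{N} with the constant $m+\Psi(\e)$.

We return to measure coefficients and assume the first case of (P). Take
$v=\psi_l+\delta w$ with $l$ large and $\delta>0$ small. On the support of
$w$ we have $|v|^{-1}\overline v\nabla v=\delta\nabla w+O(\delta^2)$
uniformly, and elsewhere $v$ is real. Thus
$$
0\leq F(v)\leq\e^2\int_\O\lan R\nabla\psi_l,\nabla\psi_l\ran
+\delta^2\int_\O Q(\nabla f,\nabla g)+O(\delta^3).
$$
Letting $l\to\infty$ and then $\delta\to0$, we find
\begin{equation}\label{meanQ}
\int_\O Q(\nabla f,\nabla g)\geq0 .
\end{equation}
In the periodic case choose $\psi_l$ equal to $1$ for $|x|<l$, with
$\int\lan R\nabla\psi_l,\nabla\psi_l\ran=O(l^{n-2})$. Replace $w$ by a sum
of lattice translates of $w$ with disjoint supports in $\{|x|<l\}$, their
number being of order $l^n$. After division by this number, the same limits
give \eqref{meanQ}.

Apply \eqref{meanQ} to the pairs $(f/\e,g)$ and $(g/\e,-f)$ and add. The
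terms containing $S$ cancel, and we are left with
$$
\int_\O\big(\lan R\nabla f,\nabla f\ran+\lan R\nabla g,\nabla g\ran
+2\e^{-1}\lan T\nabla f,\nabla g\ran\big)\geq0 .
$$
As $g$ may be replaced by $-g$, this means $N\leq\e$.
\end{proof}

The numbers $\tau\geq0$ for which $\Re\A+i\tau\Im\A$ is $L^p$-dissipative
form a closed interval containing $0$, since $F$ is affine in $\tau$.
Denote its upper end by $\tau_p(\A)$. Thus $\A$ is $L^p$-dissipative if and
only if $\tau_p(\A)\geq1$.

\begin{corollary}\label{c:two}
The implications \eqref{two} hold. In particular, for every $\A$,
$$
\frac{2\sqrt2}3\,\frac{\e}{m+N}\leq\tau_p(\A)\leq
\Big(2+\frac2{\sqrt3}\Big)\frac{\e}{m+N}.
$$
\end{corollary}

\begin{proof}
Suppose $m+3N/(2\sqrt2)\leq\e$. If $t\geq1/\sqrt2$, there is an integer
$j\geq1$ with $1/\sqrt2\leq t/j\leq\sqrt2$. Then $\mu(t)\leq3t/\sqrt2$ and
$2mt+N\mu(t)\leq2\e t\leq\e^2t^2+1$. If $t<1/\sqrt2$, then
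$2mt+N\mu(t)\leq\e(t^2+1)$, and
$$
\e^2t^2+1-\e(t^2+1)=(1-\e)(1-\e t^2)\geq0 .
$$
So \eqref{C} holds with $m_0=m$, $N_0=N$. The second implication is
contained in Theorem \ref{t:nec}. The bounds for $\tau_p$ follow because
$m$ and $N$ are homogeneous of degree one in $\Im\A$.
\end{proof}

\begin{example}
The term $m$ in the bound for $N$ cannot be omitted. Let $0\leq m\leq\e$ and
take \eqref{model} with $a=1$, $ks=m$, $\sigma=m+\e$. Put
$Y'=(Y_1,Y_2+\e|z|)$. Since $\iint|z|X_1=0$, formula \eqref{Fmodel} becomes
$$
F(e^yz)=\iint\big(\e^2|X|^2+|Y'|^2-2m(X_1Y_2'+X_2Y_1')\big)\geq0 .
$$
The matrix is therefore $L^p$-dissipative, while $N\geq m+\e$ by Lemma
\ref{l:model}. If $m+\e>1$, it is not even $L^2$-dissipative.
\end{example}

\section{Hermitian coefficients}\label{s:herm}

If $\A=\A^*$, then $S=0$ and condition \eqref{cm} imposes no restriction on
$p$. Let
\begin{equation}\label{Phi}
\Phi(\e)=\e-\frac{(1-j\e)\,((j+1)\e-1)}{2j+1},\qquad j=\lfloor1/\e\rfloor .
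\end{equation}

\begin{theorem}\label{t:herm}
Let $\A$ be Hermitian. If $N\leq\Phi(\e)$, the form $\elle$ is
$L^p$-dissipative. If $\elle$ is $L^p$-dissipative, then $N\leq\Psi(\e)$.
For every $p\neq2$ both constants are the best possible.
\end{theorem}

\begin{proof}
The function $\mu$ is piecewise affine in $t^2$, with nodes at
$t^2=j(j+1)$, $j=0,1,\ldots$, where it equals $2j+1$. So for $m_0=0$
condition \eqref{C} says that
$$
N_0\leq\frac{1+j(j+1)\e^2}{2j+1}=\e+\frac{(1-j\e)(1-(j+1)\e)}{2j+1}
\qquad(j=0,1,\ldots).
$$
The last fraction is nonpositive for $j=\lfloor1/\e\rfloor$ and nonnegative
for all other $j$. Hence \eqref{C} is equivalent to $N_0\leq\Phi(\e)$, and
the statements about $\Phi$ follow from Theorem \ref{t:suff}.

The bound $N\leq\Psi(\e)$ is part of Theorem \ref{t:nec}. To see that it is
attained, take \eqref{model} with $s=0$, $\sigma=c_\e$ and
$a=\sigma^2/\e^2-1/4$. Note that $\e/2<\sigma\leq1-\e/2$. By \eqref{Fmodel}
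and by \eqref{circle} with $\beta=-\sigma$,
$$
F(e^yz)\geq\iint\big(\e^2X_2^2+(Y_2+\sigma|z|)^2-\e^2|z|^2/4\big)\geq0 .
$$
On the other hand, Lemma \ref{l:model} and \eqref{Psi} give
$N\geq2\sigma/(a+1)=\Psi(\e)$.
\end{proof}

The proof of Corollary \ref{c:two} shows that $\Phi(\e)\geq2\sqrt2\,\e/3$.
Thus the two constants differ by a factor of at most $\sqrt{3/2}$.

For Hermitian matrices, $N\leq\e$ is equivalent to \eqref{meanQ}, the
integrated version of the pointwise condition $Q\geq0$. It is therefore the
natural candidate for an exact criterion. Whether it is one depends on an
arithmetic property of $p$.

\begin{theorem}\label{t:exact}
Let $\A$ be Hermitian and let {\rm(P)} hold. Suppose that
$j=p/(2\sqrt{p-1})$ is an integer. Then $\A$ is $L^p$-dissipative if and
only if $N\leq\e$, that is, if and only if $\Re\A+ij\Im\A$ is
$L^2$-dissipative.

If $p/(2\sqrt{p-1})$ is not an integer, there is a bounded Hermitian matrix
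on $\R^2$, with $R$ uniformly positive definite and $N<\e$, which is not
$L^p$-dissipative.
\end{theorem}

\begin{proof}
By \eqref{Phi}, $\Phi(\e)=\e$ if $1/\e$ is an integer and $\Phi(\e)<\e$
otherwise. In the first case Theorem \ref{t:herm} gives the sufficiency and
Theorem \ref{t:nec} the necessity. In the second case apply Theorem
\ref{t:suff} with $m_0=0$ and $\Phi(\e)<N_0<\e$.
\end{proof}

\begin{remark}
Let $\A$ be locally bounded and let $S=cR$ with a constant $c$ such that
$|kc|<\e$. The substitution $v\mapsto v|v|^{ikc}$ is a bijection of the set
of compactly supported Lipschitz functions. It replaces $Y$ by $Y+kcX$, and
$$
Q(X,Y+kcX)=(\e^2-k^2c^2)\lan RX,X\ran+\lan RY,Y\ran+2\lan TX,Y\ran .
$$
Hence the criteria of Theorems \ref{t:herm} and \ref{t:exact}, stated in
terms of $N$, extend to such matrices. One replaces $\e$ by
$\e_0=(\e^2-k^2c^2)^{1/2}$, and in Theorem \ref{t:exact} one requires
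$1/\e_0$ to be an integer.
\end{remark}

\begin{example}\label{e:log}
Let $\O=\R^2$, let $\gamma$ be a real Lipschitz function of $y=\log|x|$, and
let
$$
\A=\begin{pmatrix}1&-i\gamma\\ i\gamma&1\end{pmatrix}.
$$
For $v=\sum_jh_j(y)e^{ij\theta}$, formula \eqref{four} and an integration
by parts give
$$
2\iint\lan TX,Y\ran=-2\pi\sum_jj\int\gamma'|h_j|^2=-\iint\gamma'\,|v|\,Y_2 .
$$
Hence $N\leq\sup|\gamma'|$. Now take $\gamma=\sigma\log|x|$, a coefficient
considered for $p=2$ in \cite{MV}. The functions $z_L$ of Lemma
\ref{l:model} show that $N=|\sigma|$. For $\sigma=\pm\e$, inequality
\eqref{circle} with $\beta=\sigma/2$ gives
$$
F(v)\geq\iint\big(\e^2X_2^2+Y_2^2-\sigma|v|Y_2\big)\geq0 .
$$
Since $F$ is affine in $\sigma$, Theorem \ref{t:nec} shows that this matrix
is $L^p$-dissipative if and only if $|\sigma|\leq\e$. In particular, the
bound $N\leq\e$ under (P) is attained for every $p$.
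\end{example}

\section{Bounded coefficients}\label{s:bdd}

Suppose that $\A$ is bounded and that
$\Re\lan\A\zeta,\zeta\ran\geq c|\zeta|^2$ for some $c>0$ and all
$\zeta\in\mathbb C^n$. The form $\elle$ on $H_0^1(\O)$ then generates a
semigroup on $L^2(\O)$.

\begin{corollary}
This semigroup is contractive in the $L^p$ norm if and only if $\elle$ is
$L^p$-dissipative. Hence the sufficient conditions and the necessary
conditions of Theorems \ref{t:suff}--\ref{t:exact} apply to its
$L^p$-contractivity.
\end{corollary}

\begin{proof}
As in \cite{CD}, we use Nittka's theorem \cite[Theorem 4.1]{Ni}. It states
that $L^p$-contractivity is equivalent to the following two properties.
First, the form domain is invariant under the $L^2$-projection onto
$\{u\in L^2:\|u\|_p\leq1\}$. Second, $\Re\elle(u,u^*)\geq0$ whenever $u$ and
$u^*=|u|^{p-2}u$ both lie in the form domain.

The first property holds for $H_0^1(\O)$, by the same theorem applied to
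the Dirichlet Laplacian. The second clearly implies $L^p$-dissipativity.
Conversely, let $\elle$ be $L^p$-dissipative and let $u,u^*\in H_0^1(\O)$.
Since $r^{p/2-1}/(1+r^{p-2})$ is bounded for $r>0$, the function
$v=|u|^{p/2-1}u$ is a Lipschitz function of $u+u^*$ vanishing at the origin.
So $v\in H_0^1(\O)$, and $\Re\elle(u,u^*)=F(v)\geq0$ by \eqref{id} and
Lemma \ref{l:reg}.
\end{proof}

\begin{example}
In Example \ref{e:log} take $\gamma=\min\{\sigma\log_+|x|,1/2\}$ with
$\sigma>0$. The only divergence free antisymmetric matrices on $\R^2$ are
the constant ones. Even after subtracting one of them from $T$, the
pointwise condition $Q\geq0$ requires $\e\geq1/4$, hence $p<63$. But
$N\leq\sigma$, so the semigroup is contractive whenever
$\e\geq3\sigma/(2\sqrt2)$. As $\sigma\to0$ this range exhausts $(1,\infty)$.
\end{example}

\begin{example}
For $m_0=\e$, condition \eqref{C} forces $N_0=0$. At this endpoint even a
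$C^1$ antisymmetric part can destroy quasi-dissipativity, that is, the bound
$F(v)\geq-C\|v\|_2^2$. In the unit disc let
$$
\A=\begin{pmatrix}1+i\e/k&-i\gamma\\ i\gamma&1-i\e/k\end{pmatrix},
\qquad\gamma=|x_1+x_2|^{3/2}.
$$
Then $m=\e$ and
$$
Q(X,Y)=(Y_1-\e X_1)^2+(Y_2+\e X_2)^2+2\gamma(X_1Y_2-X_2Y_1).
$$
Take $v=f(x_1)^{1+i\e}g(x_2)^{1-i\e}$, where $f,g\geq0$ are smooth and
supported near $0$. The two squares vanish, and
$$
F(v)=-\e\int\gamma\,(f^2)'(g^2)'\,dx
=-\frac{3\e}4\int|x_1+x_2|^{-1/2}|v|^2\,dx .
$$
So $F(v)/\|v\|_2^2\to-\infty$ as the supports shrink. Consequently the
criterion for quasi-dissipativity in \cite[Theorem 4]{CM}, which is stated
for $C^1$ coefficients, needs more regularity of $\A-\A^t$. The argument
given there differentiates this matrix twice.
\end{example}

\section{Coefficients generated by a graph}\label{s:graph}

Let $G$ be a graph with vertices $1,\ldots,q$, and let $\alpha(G)$ be the
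largest number of pairwise nonadjacent vertices. We write $j\sim l$ for
adjacent vertices, and sums over pairs run over $j<l$. The theorem of
Motzkin and Straus \cite{MoS} gives
\begin{equation}\label{ms}
\Big(\sum_jr_j\Big)^2\leq\alpha(G)\Big(\sum_jr_j^2
+2\sum_{j\sim l}r_jr_l\Big)\qquad(r_1,\ldots,r_q\geq0).
\end{equation}
This inequality is a standard way of encoding $\alpha(G)$ in a positivity
problem on the nonnegative orthant \cite{KP}. We realize that problem by a
differential operator. A related hardness result, for the $p$-norms of
finite matrices, is proved in \cite{HO}.

Let $\mathcal B=\{\pm3\pi/4,\pm7\pi/4\}$. These four numbers are equally
spaced modulo $2\pi$, so $\sum_{\beta\in\mathcal B}\cos(\varphi-\beta)=0$.
Since $\e<1$, we have $\cos\omega(\varphi)\leq\cos\varphi$, with equality
only for $\varphi\in\pi\Z$. By continuity there is a positive integer
$K=K(p)$ such that
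\begin{equation}\label{K}
K\sum_{\beta\in\mathcal B}\cos\omega(\varphi-\beta)\leq-1
\qquad(\varphi\in\R).
\end{equation}
This is the point at which $p\neq2$ is essential.

Fix an integer $t$ with $1\leq t\leq q$. To each pair $j<l$ we attach
several \emph{arcs} $e$, each carrying two numbers $\beta_e$ and $w_e$. If
$j\not\sim l$, there are two arcs, with $\beta_e=\pm2\pi$ and $w_e=1$. If
$j\sim l$, there are four arcs, with $\beta_e$ running over $\mathcal B$ and
$w_e=2Kt$. Label all the arcs consecutively by $e=1,2,\ldots$

Let $\O=\{x\in\R^3:x_2<1\}$. For an arc $e$ of the pair $j<l$ and for
$(s,y)\in[0,1]^2$ put
$$
P_e(s,y)=\big((1-s)j+sl,\ H,\ eH\big),\qquad H=y+(1-y)s(1-s).
$$
Each $P_e$ is a smooth embedding, which maps the side $y=1$ into $\de\O$.
The images of the $P_e$ and the segments $\{(j,y,0):0\leq y\leq1\}$ meet one
another only at the points $(j,0,0)$. Extending functions by zero outside
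$\O$, we write $u_e=u\circ P_e$ and $u^j(y)=u(j,y,0)$, and we define
\begin{equation}\label{LG}
\begin{split}
\elle(u,v)={}&\sum_ew_e\int_0^1\Big[\de_su_e\,\de_s\overline v_e
+i\beta_e(\overline v_e\,\de_su_e-u_e\,\de_s\overline v_e)\Big]_{y=0}ds\\
&+\sum_ew_e\Big(\frac{\beta_e^2}{\e^2}-\frac{\pi^2}4\Big)
\int_0^1\!\!\int_0^1\de_yu_e\,\de_y\overline v_e\,ds\,dy\\
&+(t-1)\pi\sum_j\int_0^1\de_yu^j\,\de_y\overline{v^j}\,dy .
\end{split}
\end{equation}

Despite its appearance, this form has no lower order terms. The sum of
$w_e\beta_e$ over the arcs of each pair is zero. By Stokes' theorem, the
terms containing $i\beta_e$ therefore add up to
$$
2i\sum_ew_e\beta_e\int_{\Delta_e}d\overline v\wedge du ,
$$
where $\Delta_e$ is the suitably oriented plane region between the curve
$P_e(\cdot,0)$ and the $x_1$-axis. This expression is given by a purely
imaginary antisymmetric matrix of measures, and the other terms by a real
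symmetric nonnegative one. Thus \eqref{LG} is the form of a Hermitian matrix
of measures $\A_{G,t}$.

For fixed $p$, formula \eqref{LG} involves finitely many fixed real
constants and $O(q^2)$ integers of size $O(q^2)$. It can be written down in
time polynomial in $q$.

\begin{theorem}\label{t:graph}
The matrix $\A_{G,t}$ is $L^p$-dissipative if and only if $\alpha(G)\leq t$.
Moreover, if the degrees of $G$ do not exceed $d$ and
$\alpha(G)\geq(1+\eta)t$ with $\eta>0$, then
$\tau_p(\A_{G,t})\leq1-\delta$, where $\delta>0$ depends only on $p$, $d$
and $\eta$.
\end{theorem}

\begin{proof}
Given $v\in C_0^1(\O)$, write $z_e=v_e(\cdot,0)$ and
$v(j,0,0)=r_je^{i\varphi_j}$ with $r_j\geq0$. On each of the curves and
surfaces involved, the tangential derivatives of $v$ vanish almost
everywhere on $\{v=0\}$. Hence the first line of \eqref{LG} contributes to
$F(v)$ the sum of the terms
$$
w_e\int_0^1(\e^2X^2+Y^2-2\beta_e|z_e|Y)\,ds ,
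$$
where $X,Y$ correspond to $z_e$. Each integral in $y$ contributes an
expression $\int_0^1(\e^2X^2+Y^2)\,dy$, where now $X,Y$ are taken in the
variable $y$. As $v$ vanishes at $y=1$, this is at least $\e^2$ times the
value of $|v|^2$ at $y=0$. Therefore
\begin{equation}\label{Z}
F(v)\geq Z:=\sum_ew_eE_{\beta_e}(z_e)+(t-1)\pi\e^2\sum_jr_j^2 .
\end{equation}

\emph{Sufficiency.} By \eqref{arc} and \eqref{K},
\begin{align*}
\frac Z{\pi\e^2}&\geq(t-1)\sum_jr_j^2-2\sum_{j\not\sim l}r_jr_l
+2t\sum_{j\sim l}r_jr_l\\
&\geq t\Big(\sum_jr_j^2+2\sum_{j\sim l}r_jr_l\Big)-\Big(\sum_jr_j\Big)^2 .
\end{align*}
If $\alpha(G)\leq t$, this is nonnegative by \eqref{ms}.

\emph{Necessity.} Let $\alpha=\alpha(G)>t$. Put $r_j=1$ on a set of $\alpha$
pairwise nonadjacent vertices and $r_j=0$ elsewhere. For an arc of the pair
$j<l$ let
$$
z_e(s)=\exp(i\beta_es)\big(r_j\cos(\pi s/2)
+\exp(-i\beta_e)\,r_l\sin(\pi s/2)\big).
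$$
The end values are $r_j$ and $r_l$. Either $\exp(-i\beta_e)=1$ or
$r_jr_l=0$. In both cases $|z_e|=r_j\cos(\pi s/2)+r_l\sin(\pi s/2)$ and
$Y=\beta_e|z_e|$, so $E_{\beta_e}(z_e)=-\pi\e^2r_jr_l$. For these data
$$
Z=\pi\e^2\big((t-1)\alpha-\alpha(\alpha-1)\big)
=-\pi\e^2\alpha(\alpha-t)<0 .
$$

Approximate each $z_e$ in $H^1(0,1)$ by a smooth $\tilde z_e$ which has the
same end values and is constant near each end. Let $\psi\geq0$ be smooth,
equal to $1$ near $0$ and to $0$ near $1$, with $\int_0^1\psi'^2$ close to
$1$. Prescribe $v_e=\tilde z_e(s)\psi(y)$ and $v^j=r_j\psi(y)$. These values
are constant near each point $(j,0,0)$, and away from those points the
pieces are disjoint. A partition of unity therefore extends them to some
$v\in C_0^\infty(\O)$. The functionals involved are continuous in
$H^1(0,1)$, as in Lemma \ref{l:reg}. Hence $F(v)$ can be made arbitrarily
close to $Z$, and $\A_{G,t}$ is not $L^p$-dissipative.

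For the last assertion, multiply $\Im\A_{G,t}$ by $1-\delta$ and use the
same test functions. The limiting value of $F$ increases by
$$
2\delta\sum_ew_e\beta_e^2\int_0^1|z_e|^2\leq16\pi^2\delta\sum_ew_e
\leq16\pi^2\delta\,(1+4Kd)\,q^2 .
$$
A greedy choice of vertices gives $\alpha\geq q/(d+1)$, whence
$$
\alpha(\alpha-t)\geq\frac{\eta\,q^2}{(1+\eta)(d+1)^2}.
$$
So the limiting value stays negative for some $\delta\in(0,1)$ depending
only on $p$, $d$ and $\eta$.
\end{proof}

\begin{corollary}
Fix $p\neq2$. Deciding the $L^p$-dissipativity of the forms \eqref{LG} is
co-NP-hard. Moreover, there is $\delta>0$ such that, unless
${\rm P}={\rm NP}$, no polynomial time algorithm distinguishes the forms
\eqref{LG} with $\tau_p\geq1$ from those with $\tau_p\leq1-\delta$.
\end{corollary}

\begin{proof}
By \cite{PY,ALMSS} there are $d$ and $\eta>0$ with the following property.
Given a graph $G$ with degrees at most $d$ and an integer $t$, it is NP-hard
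to distinguish $\alpha(G)\geq(1+\eta)t$ from $\alpha(G)\leq t$. It remains
to apply Theorem \ref{t:graph}.
\end{proof}

\end{document}
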